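\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bq}{\mathbf q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Randomly charged polymers with a net charge:\\ globules vs.\ necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{quenched charged polymer} of Kantor and Kardar on $\Z^d$, $d\geq2$. This is a simple random walk of length $n$ carrying frozen i.i.d.\ charges $\pm1$ of mean $\delta$, which interact when they occupy the same site. We let $\delta$ depend on $n$, so that the \emph{stretching} caused by the net charge competes with the \emph{folding} caused by the need to neutralize each visited site. At every temperature and uniformly in $\delta$, we prove that $-\E\log Z_n$ is $(\chi+o(1))a_n$ plus a term of exact order $\delta n$, where $a_n=n^{d/(d+2)}(\log n)^{2/(d+2)}$ and $\chi$ is explicit. If $\delta n\ll a_n$, the monomers fill a ball with a deterministic radius and density profile, and the quenched constant equals the annealed constant of the neutral chain. If $\delta n\geq a_n$, the range has order $\delta n$, and as $\delta\to0$ charge and mass separate: almost all the net charge lies on sites visited a bounded number of times, while almost all the monomers lie on a vanishing fraction of the range.
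\end{abstract}

\section{Introduction}

A polyampholyte is a polymer chain with charges of both signs. Kantor and Kardar \cite{KK91} proposed to model it by a random walk whose monomers carry random charges and interact on contact; see \cite[Ch.~8]{dH} for a review. The interaction is partly attractive and partly repulsive. We ask how much net charge such a chain can bear before its behavior changes, and where this charge goes.

\subsection{The model}

Let $S$ be a simple random walk on $\Z^d$ started at $0$, with law $\bP$. For $\delta\in[0,1]$ (the \emph{bias}), let $\omega=(\omega_i)_{i\geq1}$ be i.i.d.\ signs of mean $\delta$, with law $\PP_\delta$ and expectation $\E$. The local time and the charge at a site $x$ are
\[
\ell(x):=\sum_{i=1}^n\ind_{\{S_i=x\}},\qquad Q(x):=\sum_{i=1}^n\omega_i\ind_{\{S_i=x\}}.
\]
For $\beta>0$, the \emph{quenched polymer measure} is
\[
\frac{\mathrm d\bP_n^\omega}{\mathrm d\bP}:=\frac{e^{-\beta H_n}}{Z_n},\qquad
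H_n:=\sum_xQ(x)^2=n+2\sum_{1\leq i<j\leq n}\omega_i\omega_j\ind_{\{S_i=S_j\}},\qquad Z_n:=\bE[e^{-\beta H_n}].
\]
We write $\cR_n:=\{S_1,\dots,S_n\}$ for the range and $\Omega_n:=\sum_{i\leq n}\omega_i$ for the net charge. The average over both $\bP_n^\omega$ and $\omega$ is denoted by $\langle\cdot\rangle:=\E\,\bE_n^\omega[\cdot]$.

The \emph{annealed} model, in which the weights are averaged over $\omega$, is fairly well understood. For neutral charges it is close to a parabolic Anderson model, and its length scale is $(n/\log n)^{1/(d+2)}$, see \cite{BK,dH}. Its phase diagram in $(\delta,\beta)$ is studied in \cite{CHPP,BHP}.

Much less is known about the quenched model. Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CHPP} show that the range is proportional to $n$ for fixed $\delta>0$. They conjecture that the chain collapses when $\delta=0$, and they leave this and the behavior of the quenched free energy as open problems. We refer to \cite{Poi} for a recent account and a directed variant, and to \cite{HKW} for the case where like charges attract.

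In physics the net charge has been studied mostly for Coulomb interactions. Neutral chains are found to form compact globules \cite{KLK}. For charged chains, Gutin and Shakhnovich \cite{GS} proposed an elongated globule. Kantor and Kardar \cite{KK94,KKE} proposed instead a \emph{necklace}, in which weakly charged beads hold the mass and thin strings hold the charge.

\subsection{Setting of the paper}

We fix $d\geq2$ and $\beta>0$. The constants $c,C\in(0,\infty)$ depend only on $d$ and $\beta$, unless a subscript says otherwise. The basic scales are
\[
\alpha_n:=\Big(\frac n{\log n}\Big)^{\frac1{d+2}},\qquad a_n:=\frac n{\alpha_n^2}=\alpha_n^d\log n .
\]
Note that $a_n\gg\sqrt n(\log n)^{1/4}$ for all $d\geq2$. Let $v_d$ be the volume of the unit ball, and let $\lambda$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in that ball. Set
\begin{equation}\label{chi}
\chi:=\min_{r>0}\Big\{\frac\lambda{r^2}+\frac{v_d\,r^d}{d+2}\Big\},
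\end{equation}
and call $\rho$ the unique minimizer. Finally, $\phi\geq0$ is the principal Dirichlet eigenfunction of the centered ball of radius $\rho$, normalized in $L^2$ and extended by zero.

\subsection{A first result: fixed bias}

\begin{theorem}\label{thm:fixed}
\begin{enumerate}
\item If $\delta=0$, then $a_n^{-1}\log Z_n\to-\chi$ in $L^1$. All but $o(n)$ monomers lie in a ball of radius $\rho\alpha_n$, with probability tending to one under $\langle\cdot\rangle$.
\item If $\delta\in(0,1]$, then for all large $n$
\[
c\,\delta\leq-\frac1n\,\E\log Z_n\leq C\delta,\qquad c\,\delta\leq\frac1n\big\langle|\cR_n|\big\rangle\leq C\delta .
\]
\end{enumerate}
\end{theorem}

The constants do not depend on $\delta$, so the free energy per monomer vanishes \emph{linearly} at zero bias.

\subsection{Letting the bias vary}

To pass from one case of Theorem~\ref{thm:fixed} to the other, we take $\delta=\delta_n$. We follow here the approach of Berger, Huang, Torri and Wei \cite{BHTW}, who consider a one-dimensional walk that collects a random potential on its range. They let the parameters depend on the length and express a stretching term, a range penalty and an entropy cost through the size of the range. Each phase then corresponds to a balance between these terms. The charged polymer has no environment in space and no explicit range penalty, but it produces three terms of the same kind.

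\section{Some heuristics: the phase diagram}\label{sec:heur}

This section is not used in the proofs. Suppose first that the chain is spread evenly over $V$ sites. The net charge has energy at least $(\delta n)^2/V$. A site visited $\ell$ times is almost neutral with probability of order $\ell^{-1/2}$, which acts as a range penalty. Adding the cost of confinement gives
\begin{equation}\label{three}
\text{charge}\approx\beta\frac{(\delta n)^2}V,\qquad
\text{range}\approx\frac V2\log\frac nV,\qquad
\text{entropy}\approx\lambda n\Big(\frac{v_d}V\Big)^{2/d}.
\end{equation}
The ``range''-``entropy'' balance leads to \eqref{chi}. The ``charge''-``range'' balance leads to a cost of order $\delta n\sqrt{\log(1/\delta)}$, which would dominate once $\delta n\gg a_n/\sqrt{\log n}$.

This second prediction is wrong, because the chain can realize \emph{both balances at once}, on different sets. It may put its mass on a neutral set of $V_1$ sites, and its net charge on $V_2$ sites visited a bounded number of times. The first set costs $\chi a_n$. The second costs about $\beta(\delta n)^2/V_2+V_2$, which is of order $\delta n$ at the optimum. This gives two regions, which we also describe for $\delta_n=n^{-\gamma}$.
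\begin{description}
\item[Region 1 (globule).] $\delta_nn\ll a_n$, that is $\gamma\geq\frac2{d+2}$. The ``range''-``entropy'' balance dominates.
\item[Region 2 (necklace).] $\delta_nn\geq a_n$, that is $\gamma<\frac2{d+2}$. The range has size $n^\xi$ with $\xi=1-\gamma$.
\end{description}

The difficulty is to carry out this strategy with \emph{frozen} charges. The walk has to neutralize a given sequence at the annealed price. It also has to extract the net charge, although a stretch of $t\ll\delta^{-2}$ consecutive monomers typically carries a charge of order $\sqrt t$ only, with an almost fair sign.

\section{Main results}

\subsection{Statement of the results}

Our first theorem covers the whole phase diagram.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that, for all $n\geq n_0$ and all $\delta\in[0,1]$,
\begin{equation}\label{main}
(\chi-\eps)a_n+c\,\delta n\ \leq\ -\E\log Z_n\ \leq\ (\chi+\eps)a_n+C\delta n .
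\end{equation}
In particular, $-\E\log Z_n\sim\chi a_n$ if and only if $\delta_nn=o(a_n)$.
\end{theorem}

Let $U:=\{x:\ell(x)\geq\alpha_n^2/\log n\}$. Let $x_U$ be the center of a ball of radius $\rho\alpha_n$ that contains as many points of $U$ as possible, chosen as a function of $U$.

\begin{theorem}[\textbf{Region 1}]\label{thm:globule}
Assume that $\delta_nn=o(a_n)$. Then $a_n^{-1}\log Z_n\to-\chi$ in $L^1$. Moreover, for every bounded continuous $g:\R^d\to\R$ and every $\eps>0$,
\[
\bP_n^\omega\bigg(\Big|\frac1n\sum_{i=1}^ng\Big(\frac{S_i-x_U}{\alpha_n}\Big)-\int g\,\phi^2\Big|>\eps\bigg)\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

For $K\geq2$, let $\cD_K:=\{x:\ell(x)\geq K\}$.

\begin{theorem}[\textbf{Region 2}]\label{thm:necklace}
Let $n$ be large and $\delta n\geq a_n$. Then $\langle|\cR_n|\rangle$ and $\langle H_n\rangle$ belong to $[c\,\delta n,C\delta n]$, and the ratio $|\cR_n|/(\delta n)$ and its inverse are tight under $\langle\cdot\rangle$. Moreover, for all $K\geq2$,
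\begin{equation}\label{sep}
\big\langle|\cD_K|\big\rangle\leq\frac{C\delta n}{\log K},\qquad
\Big\langle\sum_{x\in\cD_K}|Q(x)|\Big\rangle\leq\frac{C\delta n}{\sqrt{\log K}},\qquad
\Big\langle\sum_{x\notin\cD_K}\ell(x)\Big\rangle\leq CK\delta n .
\end{equation}
\end{theorem}

Theorem~\ref{thm:fixed} is the special case of a constant bias.

\subsection{Some comments on the results}

\noindent\textbf{Comment 1.} Take $1\ll K\ll1/\delta$ in \eqref{sep}. Then $\cD_K$ is a vanishing fraction of the range, it contains almost all the monomers, and it carries a vanishing fraction of the net charge. This is the sense in which we prove the necklace picture for the contact interaction. We do not describe how the dense and dilute parts are arranged in space.

\smallskip\noindent\textbf{Comment 2.} For $\delta=0$, Lemmas~\ref{lem:G} and~\ref{lem:DV}, together with \eqref{main} and Jensen's inequality, give $\log\E Z_n\sim-\chi a_n$. The quenched and annealed constants therefore agree at every temperature. For a small fixed bias the two models differ: the annealed free energy is $O(\delta^2)$, since the annealed charges can simply become neutral \cite{BHP}.

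\smallskip\noindent\textbf{Comment 3.} Dimension two is marginal. Even for $\delta=0$, spreading the typical net charge $\sqrt n$ over the ball would cost a random multiple of $a_n$. To obtain the deterministic limit $\chi$, we have to expel this charge as well.

\smallskip\noindent\textbf{Comment 4.} We do not identify a sharp constant in front of $\delta n$, and we do not control the end-point $S_n$. The construction of Section~\ref{sec:expel} requires $d\geq2$.

\subsection{Organisation of the proof and notation}

Section~\ref{sec:upper} proves the upper bound on $Z_n$ and deduces Theorems~\ref{thm:globule} and~\ref{thm:necklace} from \eqref{main}. The lower bound on $Z_n$ has two parts. In Section~\ref{sec:fold} we fold an almost neutral collection of chains at the optimal cost, using local moves that act as an electrical network. In Section~\ref{sec:expel} we expel the net charge by sorting pieces of the chain on a sequence of scales. Three technical lemmas are proved in Appendix~\ref{app}.

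We write $Z_n(E):=\bE[e^{-\beta H_n};E]$. The Euclidean norm is $|\cdot|$, and $\|\cdot\|$ is the norm of $\ell^2(\Z^d)$. The transition operator of the walk is $P$. An event is \emph{overwhelmingly likely} if the probability of its complement decays faster than any power of the large parameter at hand.

\section{Upper bound on the partition function and path properties}\label{sec:upper}

We start with the range penalty of \eqref{three}.

\begin{lemma}\label{lem:G}
There is $c_0>0$ such that $\E[e^{-\beta H_n/2}]\leq e^{-G}$ for every path and every $\delta$, where
\[
G:=\frac12\sum_x\log\big(1+c_0\ell(x)\big).
\]
\end{lemma}

\begin{proof}
The expectation factorizes over the sites, and a site visited $\ell\geq1$ times contributes $\E[e^{-\beta\Omega_\ell^2/2}]$. This is at most $C\ell^{-1/2}$, by the bound on binomial probabilities if $\delta\leq\frac12$ and by Hoeffding's inequality if $\delta>\frac12$. It is also at most $\frac12(1+e^{-\beta/2})<1$, since $\PP_\delta(\Omega_\ell=0)\leq\frac12$. The smaller of these two bounds is at most $(1+c_0\ell)^{-1/2}$ for $c_0$ small.
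\end{proof}

Let $c_1:=\frac12\log(1+c_0)$, so that $G\geq c_1|\cR_n|$, and let $G':=G-\frac{c_1}2|\cR_n|$. The next estimate, of Donsker--Varadhan type \cite{DV,BK}, is proved in Appendix~\ref{app:DV}.

\begin{lemma}\label{lem:DV}
We have $\bE[e^{-G'}]\leq e^{-(\chi-o(1))a_n}$. If $E$ is the event in Theorem~\ref{thm:globule}, there is $\eps'>0$ such that $\bE[e^{-G'};E]\leq e^{-(\chi+\eps')a_n}$ for $n$ large.
\end{lemma}

\subsection{Proof of the first inequality in \eqref{main}}

By Cauchy--Schwarz,
\begin{equation}\label{CS}
\Omega_n^2\leq|\cR_n|\,H_n .
\end{equation}
Let $q:=\delta n/2$ if $\delta n\geq\sqrt n(\log n)^{1/4}$, and $q:=0$ otherwise. Uniformly in $\delta$, we have $q\geq\delta n/2-o(a_n)$ and $\PP_\delta(|\Omega_n|\geq q)\to1$. We apply \eqref{CS} to one half of the energy and Lemma~\ref{lem:G} to the other half. Since $\frac{c_1}2V+\frac{\beta q^2}{2V}\geq cq$ for all $V>0$, every path event $E$ satisfies
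\begin{equation}\label{ann}
\E\big[Z_n(E)\,;|\Omega_n|\geq q\big]\leq\bE\big[e^{-G-\beta q^2/(2|\cR_n|)};E\big]\leq e^{-cq}\,\bE[e^{-G'};E].
\end{equation}
By Lemma~\ref{lem:DV} and Markov's inequality, $-\log Z_n\geq(\chi-\eps)a_n+cq$ with probability tending to one, uniformly in $\delta$. As $-\log Z_n\geq0$, the bound in expectation follows.\qed

\medskip
In the rest of this section we assume the second inequality in \eqref{main}, which is proved in Section~\ref{sec:end}.

\subsection{Region 1: proof of Theorem~\ref{thm:globule}}

The variable $-a_n^{-1}\log Z_n$ is non-negative and has mean at most $\chi+o(1)$. For each $\eps>0$ it exceeds $\chi-\eps$ with probability tending to one. It therefore converges to $\chi$ in $L^1$. For the event $E$ of the theorem, \eqref{ann} and Lemma~\ref{lem:DV} give $Z_n(E)\leq e^{-(\chi+\eps'/2)a_n}$ with probability tending to one. Hence $Z_n(E)/Z_n\to0$ in probability.\qed

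\subsection{Region 2: proof of Theorem~\ref{thm:necklace}}

We have $\bE_n^\omega[e^{G+\beta H_n/2}]=Z_n^{-1}\bE[e^{G-\beta H_n/2}]$. Two applications of Jensen's inequality, followed by Lemma~\ref{lem:G} and \eqref{main}, give
\[
\big\langle G+\tfrac\beta2H_n\big\rangle\leq-\E\log Z_n+\log\E\,\bE[e^{G-\beta H_n/2}]\leq C\delta n .
\]
This yields the upper bounds on $\langle H_n\rangle$ and $\langle|\cR_n|\rangle$. The lower bounds follow, since \eqref{CS} implies $(\delta n)^2\leq\langle|\cR_n|\rangle\langle H_n\rangle$. Tightness follows from Markov's inequality, \eqref{CS}, and the fact that $\Omega_n/(\delta n)\to1$ in probability. Finally, \eqref{sep} is a consequence of
\[
|\cD_K|\leq\frac{CG}{\log K},\qquad\sum_{x\in\cD_K}|Q(x)|\leq\big(|\cD_K|\,H_n\big)^{1/2},\qquad\sum_{x\notin\cD_K}\ell(x)\leq K|\cR_n|,
\]
together with Cauchy--Schwarz for the middle term.\qed

\section{Folding an almost neutral family of chains}\label{sec:fold}

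\subsection{Families and their cost}

Let $L\geq4$ be a power of two and let $\Lambda_L:=[-L/2,L/2)^d\cap\Z^d$. A \emph{strand} is a word of even length with letters $\pm1$, together with an even site of $\Lambda_L$ called its \emph{anchor}. A \emph{family} $F$ is a finite list of strands. Its \emph{mass} $m$ is the total length, and $\omega\in\{\pm1\}^m$ is the vector of all its charges. The vector $\bq\in\Z^2$ records the total charge at odd positions and at even positions.

Run independent simple random walks from the anchors, and place the $i$-th letter of each strand at the position of its walk at time $i$. If $Q$ is the resulting field of charges, the \emph{cost} of $F$ is
\[
\Phi_{\beta,L}(F):=-\log\bE\big[e^{-\beta\|Q\|^2};\ \text{each walk stays in $\Lambda_L$ and ends at its anchor}\big].
\]
By keeping a single configuration, and by Jensen's inequality, we have
\begin{equation}\label{triv}
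0\leq\Phi_{\beta,L}(F)\leq Cm^2,\qquad\Phi_{K\beta,L}(F)\leq K\,\Phi_{\beta,L}(F)\quad\text{for }K\geq1 .
\end{equation}
We call a random vector $\eta$ \emph{subgaussian} if $\E[e^{h\cdot\eta}]\leq e^{C_0|h|^2}$ for all $h$, where $C_0$ is a large absolute constant.

\begin{proposition}\label{prop:fold}
Let $\eps>0$ and let $L$ be large enough. Let $F$ have deterministic lengths and anchors, with all lengths at least $L^{3.3}$ and with $4\rho\alpha_m\leq L$. Assume that $\omega=\eta+\mu$, where $\eta$ is subgaussian and $|\mu|\leq\log m$ almost surely. Then
\begin{equation}\label{fold}
\E\,\Phi_{\beta,L}(F)\leq\chi'a_m+C\alpha_m^2\,\E|\mu|^2+C\alpha_m^{-d}\,\E|\bq|^2,
\end{equation}
where $C$ does not depend on $\eps$, and:
\begin{enumerate}
\item[(a)] $\chi'=\chi+\eps$ if $d\geq3$;
\item[(b)] $\chi'=C$ if $d=2$;
\item[(c)] $\chi'=\chi+\eps$ if $d=2$ and some strand of length at least $m/2$ has i.i.d.\ charges with mean in $[0,1/\log m]$.
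\end{enumerate}
\end{proposition}

The assumptions imply $\log m\asymp\log L$. They also imply that, for every deterministic vector $h$,
\begin{equation}\label{lin}
\E(h\cdot\eta)^2\leq C|h|^2,\qquad\E(h\cdot\omega)^2\leq C|h|^2\log^2m,\qquad|h\cdot\omega|\leq2|h|\log m,
\end{equation}
the last bound being overwhelmingly likely.

\subsection{Proof of Proposition~\ref{prop:fold}, cases (a) and (b)}

Let $R$ be an even integer closest to $\rho\alpha_m$, and let $B:=\{x\in\Z^d:|x|<R\}\subset\Lambda_L$. For $x\in B$, set
\[
D_x:=R-|x|,\qquad w_x:=\frac{m(1+D_x)^2}{R^{d+2}}\asymp(1+D_x)^2\log m,\qquad B_k:=\{x\in B:D_x\geq kR^{1/4}\}.
\]

\paragraph{Step 1: confinement.}
Let $\varphi(x):=\phi(\rho x/R)$. Consider the chain on $B$ that jumps from $x$ to a neighbor $y$ with probability $\varphi(y)/(2d\,P\varphi(x))$. It is reversible with respect to $\pi\propto\varphi\,P\varphi$, which we normalize to have mass one on each parity class. A \emph{core} is a trajectory of this chain started from $\pi$ restricted to the even sites. Let $T:=m/\log^2m$. The following is proved in Appendix~\ref{app:core}.

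\begin{lemma}\label{lem:core}
\begin{enumerate}
\item[(i)] A core with $t$ steps equals any given path with probability at most $(2d)^{-t}e^{(\lambda+o(1))t/R^2}$. We have $m\pi(x)\leq Cw_x$ on $B$. On $B_1$ we have $m\pi(x)\geq cw_x$, and the transition probabilities are $(1+o(1))/2d$.
\item[(ii)] Consider independent cores with lengths in $[1,T]$ and total length at most $m$, and let $x\in B_1$. It is overwhelmingly likely that they visit $x$ at most $Cw_x$ times.
\item[(iii)] In the setting of (ii), let $N$ be a sum of independent non-negative variables, one for each core, each bounded by the number of visits of that core to $x$. If the mean of $N$ is at least a fixed positive multiple of $w_x$, then it is overwhelmingly likely that $N$ exceeds half its mean.
\end{enumerate}
\end{lemma}

Cut each strand longer than $T$ into pieces of even length in $[T/3,T]$, and keep the other strands as single pieces. Each piece starts at its anchor, reaches the start of an independent core in $dL$ steps, follows that core, and returns to the anchor in $dL$ steps. The two connecting paths lie in $\Lambda_L$ and are fixed functions of their end-points.

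This defines a law $\nu$ on configurations, independent of $\omega$. The connecting paths have total length at most $C(mL^{-2.3}+L\log^2m)\leq m^{-c}a_m$. By Lemma~\ref{lem:core}(i),
\begin{equation}\label{ent}
\log\frac{\mathrm d\nu}{\mathrm d\bP}\leq\Big(\frac\lambda{\rho^2}+o(1)\Big)a_m .
\end{equation}

\paragraph{Step 2: switches.}
For $z\in B_1$ and each unordered pair $\{v,v'\}$ of distinct unit lattice vectors, introduce an \emph{edge} $e$ between $z+v$ and $z+v'$, with a fixed orientation. We call $z_e:=z$ its center and put $w_e:=w_z$. A \emph{flow} is a real function $J$ on the edges, and
\[
\dv J:=\sum_eJ_e\big(\ind_{\mathrm{head}(e)}-\ind_{\mathrm{tail}(e)}\big).
\]

In the interior of each core, label the times divisible by $3$ periodically by the pairs $\{v,v'\}$, in such a way that each label occurs with both parities. A time $i$ with label $\{v,v'\}$ is a \emph{switch} if $S_{i-1}=S_{i+1}=z\in B_1$ and $S_i\in\{z+v,z+v'\}$. It belongs to the corresponding edge. Its sign $\sigma_i$ is $+1$ if $S_i$ is the head of that edge and $-1$ otherwise.

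Changing these signs preserves $\bP$ and the set of switches. For configurations in the support of $\nu$, it also preserves the constraint in the definition of the cost. Let $\Psi$ be the average of $e^{-\beta\|Q\|^2}$ over all choices of the signs. By \eqref{ent} and Jensen's inequality,
\begin{equation}\label{jensen}
\Phi_{\beta,L}(F)\leq\Big(\frac\lambda{\rho^2}+o(1)\Big)a_m+E_\nu[-\log\Psi].
\end{equation}
Since $0\leq-\log\Psi\leq\beta m^2$, we may restrict to overwhelmingly likely events when we average the last term. Let $m_e$ be the number of switches on $e$. By Lemma~\ref{lem:core}, we may assume that
\begin{equation}\label{good}
cw_e\leq m_e\leq Cw_e\ \text{ for all }e,\qquad\text{the cores visit each $x\in B_1$ at most $Cw_x$ times.}
\end{equation}

Let $X_e:=\frac12\sum_i\sigma_i\omega_i$, where the sum runs over the switches on $e$. If the signs are resampled uniformly, $X$ becomes a flow $X'$ and $Q$ becomes $Q+\dv(X'-X)$. Whatever $\omega$ is, the $X'_e$ are independent, and $2X_e'$ is a sum of $m_e$ fair signs. The next lemma, proved in Appendix~\ref{app:switch}, says that prescribing $\dv X'$ costs $\log R$ per \emph{site}, although there are several edges per site.

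\begin{lemma}\label{lem:switch}
Assume \eqref{good}, fix $\eps>0$ and let $R$ be large. If $y$ is a flow with $|y_e|\leq m_e/8$ for all $e$, then $\|\dv(X'-y)\|_\infty\leq C$ with probability at least
\[
\exp\Big(-(1+\eps)|B|\log R-C\sum_e y_e^2/w_e\Big).
\]
\end{lemma}

Taking $y=X+J$, we see that every flow $J$ with $|X_e+J_e|\leq m_e/8$ for all $e$ gives
\begin{equation}\label{Psi}
-\log\Psi\leq(1+\eps)|B|\log R+C\sum_e\frac{X_e^2+J_e^2}{w_e}+2\beta\|Q+\dv J\|^2+C|B| .
\end{equation}

\paragraph{Step 3: routing the charges.}
We build $J$ by the method of random paths, see \cite[Ch.~2]{LP}. For $x\in B_9$, let $\mathsf u_x$ be the uniform law on the sites $y$ of the same parity as $x$ with $|y|\leq R/2$. Pick $y$ with law $\mathsf u_x$. Send a unit flow from $x$ to $y$ along a self-avoiding path of edges that stays within distance $C$ of the segment $[x,y]$. The mean flow $f_x$ satisfies
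\begin{equation}\label{fx}
\dv f_x=\mathsf u_x-\ind_x,\qquad|f_x(e)|\leq C(1+|x-z_e|)^{1-d}\,\ind_{\{D_{z_e}\geq D_x/3\}} .
\end{equation}
Indeed, $D\geq D_x/2$ along the segment, by concavity. Moreover, the path uses $e$ only if $y$ lies in a tube of length $2R$ and radius $CR/(1+|x-z_e|)$.

Let $Q^\circ$ be the field of the core monomers located in $B_9$, and set $J:=\sum_xQ^\circ(x)f_x$. Given the configuration, $J_e=h_e\cdot\omega$ is linear in $\omega$. By \eqref{good} and \eqref{fx},
\[
|h_e|^2\leq Cw_e\sum_{x\in B}(1+|x-z_e|)^{2-2d}\leq Cw_e\,g_R,\qquad g_R:=\begin{cases}\log R&\text{if }d=2,\\1&\text{if }d\geq3.\end{cases}
\]
The variable $X_e$ is also linear in $\omega$, and its coefficients have squared norm $m_e/4$. Since $w_e\geq cR^{1/2}$, \eqref{lin} shows that the condition $|X_e+J_e|\leq m_e/8$ is overwhelmingly likely.

We estimate the sum in \eqref{Psi} separately for $\eta$ and for $\mu$. By \eqref{lin}, the contribution of $\eta$ has mean at most $C|B|g_R$. When $\omega$ is replaced by $\mu$, Cauchy--Schwarz and \eqref{good} give $\sum_eX_e^2/w_e\leq C|\mu|^2$ and $\sum_xQ^\circ(x)^2/w_x\leq C|\mu|^2$. Furthermore,
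\[
\frac{|J_e|}{\sqrt{w_e}}\leq C\sum_{x\in B}(1+|x-z_e|)^{1-d}\,\frac{|Q^\circ(x)|}{\sqrt{w_x}},
\]
and this kernel, restricted to distances at most $2R$, has $\ell^1$ norm at most $CR$. By Young's inequality we conclude that
\begin{equation}\label{flowcost}
\E\sum_e\frac{X_e^2+J_e^2}{w_e}\leq C|B|g_R+CR^2\,\E|\mu|^2 .
\end{equation}

\paragraph{Conclusion.}
The field $Q+\dv J$ equals $Q-Q^\circ$, plus the two parity totals of $Q^\circ$ spread uniformly over at least $cR^d$ sites. Let $m^*$ be the number of monomers not counted in $Q^\circ$. By \eqref{lin},
\[
\E\|Q+\dv J\|^2\leq Cm^*\log^2m+CR^{-d}\,\E|\bq|^2 .
\]
Lemma~\ref{lem:core}(i) gives $E_\nu[m^*]\leq m^{-c}a_m+CR^{d-1/4}\log m$, so the first term has mean $o(a_m)$. Also, $|B|\log R\sim\frac{v_d\rho^d}{d+2}a_m$. Finally, $|B|g_R$ is $o(a_m)$ if $d\geq3$ and $O(a_m)$ if $d=2$. Inserting these bounds in \eqref{jensen} and \eqref{Psi}, and recalling \eqref{chi}, proves (a) and (b).\qed

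\subsection{Dimension two: proof of Proposition~\ref{prop:fold}, case (c)}

We have to make the term $|B|\log R$ in \eqref{flowcost} small. To do so we add switches that move many monomers at once. Fix a large odd integer $r$ and let $u:=3r^2$.

\paragraph{Step 1: long switches.}
Let $j\in\{1,2\}$ and let $\gamma$ be a path with $u$ steps. Let $t_1$ be the first time at which its $j$-th coordinate has moved by $\pm r$. Let $t_2$ be the first time after $t_1+r^2$ at which this coordinate has moved by $\pm r$ from its value at time $t_1+r^2$. We call $\gamma$ a \emph{$j$-shuttle} if $t_2\leq u$ and the two displacements are opposite. Its sign is that of the first displacement. Its \emph{load} consists of the $r^2$ monomers in $(t_1,t_1+r^2]$.

Reversing the $j$-th component of the steps in $(0,t_1]$ and in $(t_1+r^2,t_2]$ gives a $j$-shuttle $\gamma^*$ with the opposite sign and the same end-points. This involution translates the load by $2r$ in direction $j$. By the central limit theorem, a fraction at least $c$ of all paths are positive $j$-shuttles, uniformly in $r$.

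Reserve cores of the i.i.d.\ strand with total length between $m/5$ and $m/3$. The previous switches, which we now call \emph{short}, are used in the other cores only. Cut the reserved cores into slots of $u$ steps, with directions $j=1,1,2,2,1,1,\dots$ Since $u$ is odd, each direction occurs with both parities. A slot of direction $j$ is a \emph{long switch} if it carries a $j$-shuttle that starts in $B_2$. We now let $\Psi$ be the average over the signs of both kinds of switches. Then \eqref{jensen} and \eqref{good} still hold.

For a positive $j$-shuttle $\gamma$ starting in $B_2$ and a word in $\{\pm1\}^u$, count the slots of direction $j$ that carry $\gamma$ or $\gamma^*$ together with this word. By Lemma~\ref{lem:core}(i), the mean count is at least $c\,w_{\gamma_0}8^{-u}/u$. By Lemma~\ref{lem:core}(iii), it is overwhelmingly likely that all these counts are at least
\[
n_\gamma:=\lfloor c\,w_{\gamma_0}8^{-u}/(2u)\rfloor .
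\]
For each $j$, each $\gamma$ and each word, declare exactly $n_\gamma$ such slots \emph{active}.

A \emph{long edge} $e$ goes from a site $x$ to its translate by $2r$ in a positive coordinate direction; we put $z_e:=x$ and $w_e:=w_x$. Let $M_e$ be the number of load monomers of active slots whose two possible positions are the ends of $e$. There are at least $c\,r^24^u$ pairs made of a positive shuttle and a load index located at the head of $e$. Hence $M_e\geq cw_e$ if $z_e\in B_3$, with $c$ independent of $r$.

\paragraph{Step 2: routing.}
We modify the random path from $x$ to $y$. It first uses short edges to reach a uniform point of $x+2\{0,\dots,r-1\}^2$. It then follows long edges, staying within distance $Cr$ of $[x,y]$, until it is within $Cr$ of $y$. It ends with short edges. A given long edge lies in the chosen coset of $2r\Z^2$ with probability at most $r^{-2}$. The long and short parts of $f_x$ therefore satisfy
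\[
|f_x^{\rm lo}(e)|\leq\frac C{r\,(r+|x-z_e|)},\qquad|f_x^{\rm sh}(e)|\leq C_r\big(\ind_{\{|x-z_e|\leq Cr\}}+R^{-2}\big),
\]
and they vanish unless $D_{z_e}\geq D_x/3$. Split $J=J^{\rm lo}+J^{\rm sh}$ accordingly; $\dv J$ is unchanged. The proof of \eqref{flowcost} gives
\begin{equation}\label{lo}
\E\sum_e\frac{(J_e^{\rm lo})^2}{w_e}\leq\frac C{r^2}|B|\log R+CR^2\,\E|\mu|^2,\qquad\E\sum_e\frac{(J_e^{\rm sh})^2}{w_e}\leq C_r|B| .
\end{equation}

\paragraph{Step 3: tilting.}
Resample the signs of the long switches independently. Inactive ones are fair. An active slot $s$ gets a sign with mean
\[
\bar\sigma_s:=2\sum_{i\in\text{load of }s}\omega_i\,\frac{J^{\rm lo}_{e(i)}}{M_{e(i)}},
\]
where $e(i)$ is the long edge along which monomer $i$ moves. By \eqref{lin}, it is overwhelmingly likely that $|\bar\sigma_s|\leq1$ for all $s$.

For a long switch $s$ with positive shuttle $\gamma$, let $Y_s$ be the flow on short edges that carries $\omega_i/2$ from $\gamma_i^*$ to $\gamma_i$ along a geodesic, for every monomer $i$ of the slot. Let $Y$ and $Y'$ be the sums $\sum_s\sigma_sY_s$ with the old and the new signs, and let $\bar Y$ be the mean of $Y'$. For each $\gamma$, all words occur equally often among the active slots. The products of two distinct charges therefore cancel exactly, and we obtain
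\[
\dv\bar Y=\dv J^{\rm lo},\qquad\sum_s\bar\sigma_s^2=4\sum_e\frac{(J_e^{\rm lo})^2}{M_e}.
\]
The second sum bounds the relative entropy of the new signs with respect to fair signs. By the first identity, the field after resampling is $Q+\dv J-\dv J^*$, where $J^*:=J^{\rm sh}+Y-(Y'-\bar Y)$.

\paragraph{Conclusion.}
Each short edge meets at most $C_rw_e$ of the flows $Y_s$. Each of these flows is bounded by $C_r$ and is supported on at most $C_r$ edges. By \eqref{lin} and Hoeffding's inequality, it is overwhelmingly likely that $|X_e+J_e^*|\leq m_e/8$ for all $e$. Treating $\eta$ and $\mu$ separately as before, we also find that $\sum_e(X_e^2+(J^*_e)^2)/w_e$ has mean at most $C_r(|B|+\log^2m)=o(a_m)$.

We now apply Jensen's inequality to the tilted long signs, and then \eqref{Psi} to the short signs with the flow $J^*$. In view of \eqref{lo}, this gives the bound of case (b) with $C|B|g_R$ replaced by $Cr^{-2}|B|\log R+o(a_m)$. Taking $r$ large proves (c).\qed

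\section{Expelling the net charge}\label{sec:expel}

For $\theta\in[-1,1]^2$, let $\PP_\theta$ be the law of independent signs with mean $\theta_1$ at odd positions and $\theta_2$ at even positions. In this section, anchors are independent and uniform among the even sites of $\Lambda_L$ unless we say otherwise, and $\E$ also averages over them. Set
\[
b:=\tfrac74,\qquad s_L:=1+\frac1{\log L},\qquad L':=\text{the smallest power of two}\ \geq L^{1-\frac1{10d}},\qquad\tau:=(L')^{2b}.
\]
Note that $\tau\geq L^{3.3}$. Define
\[
\kappa(L):=L^{-d}\sup\E\,\Phi_{\beta,L}(F),
\]
where the supremum runs over families with lengths at least $L^{2b}$, mass at most $s_LL^{d+b}$, and law $\PP_\theta$ with $|\theta|_\infty\leq L^{-b}$. Such a family may carry a net charge of order $L^d$, so $\kappa$ is a cost per unit of charge.

\begin{proposition}\label{prop:kappa}
We have $\sup_L\kappa(L)<\infty$.
\end{proposition}

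\subsection{One sorting step}

Rejection sampling splits a weakly biased word into a more strongly biased word and a remainder.

\begin{lemma}\label{lem:split}
Let $L$ be large, let $|\theta|_\infty,|\theta'|_\infty\leq(L')^{-b}$ and let $0\leq p\leq L^{-1/(10d)}$. On words of a given length in $[\tau,2\tau]$, there is a law $\PP^-\leq2\PP_\theta$ such that $p\PP_{\theta'}+(1-p)\PP^-$ is within $e^{-c\log^2L}$ of $\PP_\theta$ in total variation. Under $\PP^-$, the means of the letters are $(\theta-p\theta')/(1-p)+O(e^{-c\log^2L})$, and the centered word is subgaussian.
\end{lemma}

\begin{proof}
Under $\PP_{\theta'}$, the variable $\log(\mathrm d\PP_{\theta'}/\mathrm d\PP_\theta)$ is a sum of at most $2\tau$ independent terms, each of size $O(\tau^{-1/2})$ and mean $O(\tau^{-1})$. By Hoeffding's inequality, it exceeds $\log(1/p)$ with probability at most $e^{-c\log^2L}$. This bounds the mass of the negative part of $\PP_\theta-p\PP_{\theta'}$.

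Let $\PP^-$ be the normalized positive part. The domination, the total variation bound and the formula for the means follow. Since $\PP^-\leq2\PP_\theta$, every linear form $h\cdot\omega$ has Gaussian tails on the scale $|h|$ under $\PP^-$, around its $\PP_\theta$-mean. This gives the last claim.
\end{proof}

Let $F$ be a family with lengths at least $L^{2b}$. For $L$ large, we can cut each strand deterministically into an alternating sequence of \emph{connectors} of length $dL$ and \emph{segments} of even length in $[\tau,2\tau]$, starting and ending with a connector. The segments hold at least half of the mass. The \emph{remainder} $F^-$ is the random family that contains each segment independently with probability $1-p$, with independent words of law $\PP^-$.

\begin{lemma}\label{lem:sort}
Let $L,\theta,\theta',p$ be as in Lemma~\ref{lem:split}. Let $F$ have law $\PP_\theta$, lengths at least $L^{2b}$, and a mass $m$ with
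\[
4\rho\alpha_m\leq L,\qquad pm\leq s_LL^d(L')^b .
\]
Then, for all $\zeta\in(0,1]$,
\begin{equation}\label{sort}
\E\,\Phi_{\beta,L}(F)\leq(1+\zeta)\kappa(L')L^d+\E\,\Phi_{4\beta/\zeta,L}(F^-)+C\zeta^{-1}L^{d-1/4}.
\end{equation}
The same bound holds if we add to both $F$ and $F^-$ one strand with given charges and length at most $L^{d+3}$, anchored at the first anchor of $F$.
\end{lemma}

\begin{proof}
\emph{Step 1: selection.} Note that $m\leq CL^{d+2}\log L$. By \eqref{triv} and Lemma~\ref{lem:split}, at the price of a bounded error, we may generate the segments as follows. Independently for each segment, with probability $p$ it is \emph{selected} and has law $\PP_{\theta'}$; otherwise it has law $\PP^-$. The unselected segments form $F^-$.

Since $L^d(L')^b/\tau\geq L^{1/4}$, Bernstein's inequality makes it overwhelmingly likely that the selected mass is at most $(s_L+\log^{-2}L)L^d(L')^b$. If this fails, we use \eqref{triv}.

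Tile $\Lambda_L$ by $(L/L')^d$ translates of $\Lambda_{L'}$; the translation vectors are even. Assign the selected segments greedily to these cubes, with mass at most $s_{L'}(L')^{d+b}$ in each. We move to the next cube only when the current one holds at least $(s_{L'}-2(L')^{-1/4})(L')^{d+b}$. As $s_{L'}-s_L\geq c/\log L$, all selected segments fit. Give each segment a new independent uniform anchor, in its cube if it is selected and in $\Lambda_L$ otherwise. Given the selection, the family in each cube has mean cost at most $\kappa(L')(L')^d$.

\smallskip
\emph{Step 2: connectors.} The connectors of a strand lead from its anchor through the anchors of its successive segments, and back. Each connector adjusts the $d$ coordinates one after the other. It spends its spare steps going back and forth along the line of its first leg, inside $\Lambda_L$, in such a way that it visits each site at most $C$ times.

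The line of each leg is determined by $d-1$ coordinates of the two anchors. Given the selection, a connector therefore visits a given site with probability at most $C(L')^{1-d}$. There are at most $2m/\tau\leq L^{d-5/4}$ connectors, so their total local time $\ell^{\rm co}$ satisfies
\[
\E\,\ell^{\rm co}(x)\leq CL^{d-5/4}(L')^{1-d}\leq C .
\]
Each connector is independent of all but two of the others, so $\E[\ell^{\rm co}(x)^2]\leq C\,\E\,\ell^{\rm co}(x)$. Their charge field thus satisfies $\E\|Q^{\rm co}\|^2\leq\E\|\ell^{\rm co}\|^2\leq CL^{d-1/4}$. Forcing the walks to follow the connectors has probability at least $\exp(-CL^{d-1/4})$.

\smallskip
\emph{Conclusion.} Restrict each selected segment to a loop in its cube, and each other segment to a loop in $\Lambda_L$. With $Q^+$ and $Q^-$ the corresponding fields,
\[
\|Q\|^2\leq(1+\zeta)\|Q^+\|^2+\frac4\zeta\big(\|Q^-\|^2+\|Q^{\rm co}\|^2\big).
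\]
The cubes are disjoint, so $\|Q^+\|^2$ is a sum over the cubes and the expectation over the walks factorizes. Together with \eqref{triv}, this gives \eqref{sort}. An additional strand is simply included in $Q^-$.
\end{proof}

Suppose that $p\theta'=\theta$. Given the selection, the charges of $F^-$ then have a mean vector $\mu$ with $|\mu|\leq1$, and $\E|\bq|^2$ is at most $C$ times the mass of $F^-$. We apply Proposition~\ref{prop:fold}, conditionally on the selection and the anchors. For $L$ large, it gives
\begin{equation}\label{rem}
\E\,\Phi_{4\beta,L}(F^-)\leq\begin{cases}(\chi+\eps)a_m&\text{if }d\geq3,\\Ca_m&\text{if }d=2.\end{cases}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:kappa}}

Let $L$ be large and let $F$ be as in the definition of $\kappa(L)$. Take $p=(L'/L)^b$, $\theta'=\theta/p$ and $\zeta=L^{-1/20}$. Since $m\leq2L^{d+7/4}$, the assumptions of Lemma~\ref{lem:sort} hold and $a_m\leq CL^{d-1/8}\log L$. By \eqref{sort}, \eqref{rem} and \eqref{triv},
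\[
\kappa(L)\leq(1+\zeta)\kappa(L')+C\zeta^{-1}L^{-1/8}\log L\leq(1+\zeta)\kappa(L')+\zeta .
\]
Hence there is $L_0$ such that, for $L>L_0$, we have $4\leq L'<L$ and
\[
1+\kappa(L)\leq(1+L^{-1/20})\big(1+\kappa(L')\big).
\]
For $L\leq L_0$, $\kappa(L)$ is finite by \eqref{triv}. We conclude by iteration, since $\prod_k(1+2^{-k/20})<\infty$.\qed

\subsection{Proof of the second inequality in \eqref{main}}\label{sec:end}

Since $H_n\leq2H_{n-1}+2$ and $\chi$ does not depend on $\beta$, we may assume that $n$ is even. By translation invariance, the polymer may start at any site. In particular, $-\log Z_n$ is at most the cost of the polymer viewed as one strand, or as two strands with a common anchor. Let $L_1$ be the smallest power of two with $L_1\geq\max\{4\rho\alpha_n,(\delta n)^{1/d}\}$, and let $\theta=(\delta,\delta)$.

\paragraph{Case 1: $\delta>L_1^{-b}$.}
Let $L$ be the largest power of two with $\delta\leq L^{-b}$. If $L$ is below a large constant, then $\delta\geq c$ and the straight path gives $-\log Z_n\leq C\delta n$.

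Otherwise, note that $L<\max\{4\rho\alpha_n,(\delta n)^{1/d}\}$, which implies $L^{d+b}\leq n$. Cut the polymer into blocks of even length in $[\frac14L^{d+b},L^{d+b}]$, separated by connectors of length $2dL$. Place the blocks in a row of disjoint translates of $\Lambda_L$, with uniform anchors. Each connector can be kept inside the two cubes that it joins, visiting each site at most $C$ times. As in Lemma~\ref{lem:sort}, each block and its connector contribute at most $2\kappa(L)L^d+CL$. Therefore $-\E\log Z_n\leq CnL^{-b}\leq C\delta n$.

\paragraph{Case 2: $\delta\leq L_1^{-b}$.}
Take $L=L_1$. Then $n\geq cL^{d+b}\geq L^{2b}$. Apply Lemma~\ref{lem:sort} to the whole polymer, with $\zeta=1$, $p=\delta(L')^b$ and $\theta'=(L')^{-b}(1,1)$. We have $L^d\leq C\delta n+o(a_n)$. By Proposition~\ref{prop:kappa} and \eqref{rem}, this proves the claim if $d\geq3$. It also proves it if $d=2$ and $\delta n\geq a_n$.

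\paragraph{Case 3: $d=2$ and $\delta n\leq a_n$.}
In this remaining case we expel the actual net charge, and not only its mean. Set
\[
\bar q:=2\delta n+\sqrt n(\log n)^{1/4}\leq3a_n ,
\]
and let $L$ be the smallest power of two with $L^2\geq4\bar q$. Then $\alpha_n\ll L\leq C\alpha_n\sqrt{\log n}$.

Split the polymer into two strands with a common anchor. The first one, $F$, has length $m_0$, an even integer closest to $\bar q\alpha_n^2/10$; note that $m_0\leq n/3$. Let $m_1\in[m_0/2,m_0]$ be the total length of its segments. Let $F_0$ be the second strand, with charge vector $\bq_0$. Define
\[
\mathbf t:=\bq_0+\frac{m_1}2\,\theta,\qquad p:=\frac{2\bar q\,(L')^b}{m_1},\qquad\theta':=\frac{\mathbf t}{\bar q\,(L')^b}\,\ind_{\{|\mathbf t|_\infty\leq\bar q\}} .
\]
We have $\delta\leq\alpha_n^{-2}\leq(L')^{-b}$, as well as $p\leq L^{-1/5}$ and $pm_0\leq L^2(L')^b$. We may therefore apply Lemma~\ref{lem:sort} conditionally on $F_0$, with $\zeta=1$:
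\[
-\E\log Z_n\leq C\bar q+\E\,\Phi_{4\beta,L}(F^-\cup F_0).
\]

The probability $p$ is deterministic, so the selection and the anchors are independent of the charges of $F_0$. We condition on them and apply Proposition~\ref{prop:fold}(c). We take $\mu$ equal to $\delta$ on $F_0$, and equal to the conditional mean given $F_0$ on $F^-$. Integrating first over $F^-$ shows that $\omega-\mu$ is subgaussian. The coordinates of $\mu$ on $F^-$ are $O(\alpha_n^{-2})$, so
\[
\alpha_n^2|\mu|^2\leq\alpha_n^2\delta^2n+Cm_0\alpha_n^{-2}\leq C\bar q .
\]
In particular $|\mu|^2\leq C\log n$, so the proposition applies.

It remains to bound the charge vector $\bq$ of $F^-\cup F_0$, now averaging over the selection too. Given $F_0$, its mean is
\[
\bq_0+\frac{m_1}2(\theta-p\theta')+O(1)=\mathbf t\,\ind_{\{|\mathbf t|_\infty>\bar q\}}+O(1).
\]
Its conditional variance is at most $Cm_0$, because the segments are independent, $\PP^-\leq2\PP_\theta$ and $\delta^2\tau\leq1$. Since $|\E\mathbf t|_\infty\leq\bar q/4$, Hoeffding's inequality gives $\E[|\mathbf t|^2;|\mathbf t|_\infty>\bar q]=o(n)$. Hence $\alpha_n^{-2}\E|\bq|^2\leq C\bar q+o(a_n)$. The mass of $F^-\cup F_0$ lies in $[2n/3,n]$, so \eqref{fold} yields
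\[
-\E\log Z_n\leq(\chi+\eps+o(1))a_n+C\bar q .
\]
As $\bar q=2\delta n+o(a_n)$, this completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Technical estimates}\label{app}

\subsection{The confined chain: proof of Lemma~\ref{lem:core}}\label{app:core}

(i) On $B$ we have $\varphi\asymp D_x/R$ and $P\varphi\asymp(1+D_x)/R$. This gives the bounds on $\pi$, whose normalizing constant $\mathcal N$ is of order $R^d$. Since $\varphi$ is $C/R$-Lipschitz, it also gives the claim on the transition probabilities.

The radial eigenfunction extends to a smooth solution of the eigenvalue equation, which is negative just outside the ball. Taylor's formula then gives $P\varphi\geq(1-\lambda R^{-2})\varphi-CR^{-4}$ on $B$. As $P\varphi\geq c/R$, we get $\varphi/P\varphi\leq1+(\lambda+o(1))R^{-2}$. The first claim follows, because a path $\gamma$ has probability
\[
\frac{P\varphi(\gamma_0)\,\varphi(\gamma_t)}{\mathcal N}\,(2d)^{-t}\prod_{i<t}\frac\varphi{P\varphi}(\gamma_i).
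\]

(ii) For $t\leq R^2$, the same bound on $\varphi/P\varphi$ shows that the return probability of the chain to $x$ is at most $C$ times that of the simple walk killed outside $B$. It is thus at most $Ct^{-d/2}$.

For $t=R^2$, split the time into three nearly equal parts. In the first part, and in the last one read backwards, the walk stays in a half-space tangent to the ball. Each of these events has probability at most $C(1+D_x)/R$, by the gambler's ruin estimate \cite[Sec.~5.1]{LL}. The middle part contributes at most $CR^{-d}$. The return probability at time $R^2$ is therefore at most $Cw_x/m$. This bound persists at later times: return probabilities of a reversible chain are non-increasing along even times, and here they vanish at odd times.

For $x\in B_1$, the return probabilities up to time $T$ thus sum to at most $\Gamma:=Cw_x/\log^2m$. By the Markov property, the number $\ell$ of visits of one core to $x$ satisfies $E[\ell^k]\leq k!\,\Gamma^{k-1}E[\ell]$. Hence $E[e^{\ell/2\Gamma}]\leq e^{E[\ell]/\Gamma}$. The means $E[\ell]$ sum to at most $Cw_x$ over the cores, and (ii) follows from Markov's inequality.

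(iii) Independent non-negative variables $N_j$ with sum $N$ satisfy
\[
\mathrm{Prob}\big(N\leq\tfrac12EN\big)\leq\exp\Big(-\frac{(EN)^2}{8\sum_jE[N_j^2]}\Big),
\]
as one sees from $e^{-t}\leq1-t+t^2/2$ for $t\geq0$. Here $\sum_jE[N_j^2]\leq C\Gamma w_x\leq Cw_x^2/\log^2m$.\qed

\subsection{Prescribing a divergence: proof of Lemma~\ref{lem:switch}}\label{app:switch}

By Stirling's formula, for $|t|\leq m_e/4$,
\begin{equation}\label{bin}
\mathrm{Prob}(|X_e'-t|\leq1)\geq c\,m_e^{-1/2}e^{-Ct^2/m_e},\qquad\mathrm{Prob}(|X_e'-t|\leq\sqrt{m_e})\geq c\,e^{-Ct^2/m_e}.
\end{equation}
Partition $\Z^d$ into cubes of a large fixed side $k$. At most $C|B|/k$ edges join two different cubes. On these we require $|X_e'-y_e|\leq1$. Choose a spanning forest of the graph formed by the other edges; it has at most $|B|$ edges. On the edges of this graph outside the forest we require $|X'_e-y_e|\leq\sqrt{m_e}$.

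Close each of these last edges into a cycle through the forest. This extends the values $X_e'-y_e$ to a divergence-free flow $t$. By \eqref{good}, the $m_e$ within a cube are comparable, so $|t_e|\leq C_k\sqrt{m_e}$ on the forest. On the forest we require $|X_e'-y_e-t_e|\leq1$.

Under these requirements, $X'-y$ differs from a divergence-free flow by at most $1$ on each edge, so its divergence is bounded by $C$. We have $\frac12\log m_e\leq(1+o(1))\log R$. By \eqref{bin}, all the requirements hold with probability at least
\[
\exp\Big(-\big(1+C/k+o(1)\big)|B|\log R-C_k|B|-C\sum_ey_e^2/w_e\Big).
\]
It remains to take $k$ large.\qed

\subsection{The variational estimate: proof of Lemma~\ref{lem:DV}}\label{app:DV}

Write $\alpha=\alpha_n$. We may assume that $|g|\leq1$ and $\eps\leq1$. Replacing $g$ by $-g$ if needed, we only treat upward deviations. Put $g_U(x):=g((x-x_U)/\alpha)-\int g\phi^2$.

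\paragraph{Step 1: counting the sets $U$.}
We have $G'\geq\frac{c_1}2|\cR_n|$ and $G'\geq(\frac1{d+2}-o(1))|U|\log n$. We may thus restrict to $|\cR_n|\leq Aa_n$ and $|U|\leq A\alpha^d$, for a large constant $A$. The walk then spends at most $An/\log n$ steps outside $U$.

List the points of $U$ in the order in which they appear along a tour of a spanning tree of $\cR_n\cup\{0\}$, started at $0$. The increments of this list have total $\ell^1$ length at most $2Aa_n$. The number of possible sets $U$ is therefore at most
\[
e^{2Aa_n/\log n}\sum_{k\leq A\alpha^d}\Big(\sum_xe^{-|x|_1/\log n}\Big)^k\leq e^{CA\alpha^d\log\log n}=e^{o(a_n)},
\]
and it suffices to bound the contribution of one set.

\paragraph{Step 2: a spectral bound.}
Fix $U$ and $\zeta\in[0,1]$, and let $W:=\sqrt{\log n}\,\ind_{U^c}-\zeta g_U$. For the paths under consideration, $\alpha^{-2}\sum_iW(S_i)$ is at most $o(a_n)$. If moreover $\sum_ig_U(S_i)>\eps n$, it is at most $(o(1)-\zeta\eps)a_n$.

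The expectation $\bE[e^{-\alpha^{-2}\sum_iW(S_i)}]$ is at most $Cn^{d/2}$ times the $n$-th power of the norm of $e^{-W/2\alpha^2}Pe^{-W/2\alpha^2}$. This operator is symmetric with non-negative entries. With $\mathcal E(f):=\sum_xf(f-Pf)$, its norm is
\[
\sup_f\frac{1-\mathcal E(f)}{\sum_xe^{W/\alpha^2}f^2}\leq\sup_f\exp\Big(-\mathcal E(f)-\alpha^{-2}\sum_xWf^2+o(\alpha^{-2})\Big),
\]
where $f\geq0$ and $\|f\|=1$. Define
\[
\cJ(f,U):=\alpha^2\mathcal E(f)+\sqrt{\log n}\sum_{x\notin U}f^2+\frac{|U|}{(d+2)\alpha^d}.
\]
Taking $\zeta=0$, the set $U$ contributes at most $\exp(-a_n\inf_f\cJ+o(a_n))$ to $\bE[e^{-G'}]$. On the deviation event, it contributes at most
\begin{equation}\label{dev}
\exp\Big(-a_n\inf_f\Big\{\cJ(f,U)-\zeta\sum_xg_Uf^2+\zeta\eps\Big\}+o(a_n)\Big).
\end{equation}

\paragraph{Step 3: almost minimizers.}
We claim that $\liminf\cJ(f_n,U_n)\geq\chi$ along any sequence, and that $\cJ(f_n,U_n)\to\chi$ implies $\sum_xg_{U_n}f_n^2\to0$. We use the quantitative Faber--Krahn inequality \cite{BDV}: the principal Dirichlet eigenvalue $\lambda(O)$ of $-\frac1{2d}\Delta$ in an open set $O$ of finite measure satisfies
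\[
|O|^{2/d}\lambda(O)\geq v_d^{2/d}\lambda+c\,\inf_{O^*}\Big(\frac{|O\triangle O^*|}{|O|}\Big)^2,
\]
where $O^*$ runs over the balls of measure $|O|$.

We may assume that $\cJ(f_n,U_n)$ is bounded. Rescale the lattice by $x\mapsto(x-x_{U_n})/\alpha$. Let $\psi_n$ be the multilinear interpolation of $\alpha^{d/2}f_n$, and let $\bar U_n$ be the union of the cubes of side $1/\alpha$ centered at the rescaled points of $U_n$. By convexity, $\frac1{2d}\int|\nabla\psi_n|^2\leq\alpha^2\mathcal E(f_n)$. Also, $\psi_n$ is within $O(1/\alpha)$ of the piecewise constant interpolation in $L^2$. Hence $\int\psi_n^2\to1$ and $\int_{\bar U_n^c}\psi_n^2\to0$.

Let $t_n\downarrow0$ slowly enough, and let $O_n:=\{\psi_n>t_n\}$. Then $|O_n\setminus\bar U_n|\to0$ and $\int(\psi_n-t_n)_+^2\to1$. Using $(\psi_n-t_n)_+$ as a test function, we find
\[
\cJ(f_n,U_n)\geq\lambda(O_n)+\frac{|O_n|+|\bar U_n\setminus O_n|}{d+2}-o(1)\geq\chi-o(1).
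\]

If $\cJ(f_n,U_n)\to\chi$, then $|O_n|\to v_d\rho^d$, and the symmetric difference between $\bar U_n$ and some ball of radius $\rho$ has vanishing measure. By the choice of $x_{U_n}$, the part of $\bar U_n$ outside the centered ball of radius $\rho$ has vanishing measure too. By Sobolev's inequality, $\psi_n$ is bounded in $L^p$ for some $p>2$, so its $L^2$ mass outside that ball tends to zero. Rellich's theorem now shows that $(\psi_n)$ is precompact in $L^2$. Every limit point is non-negative, normalized and supported in the ball, with energy at most $\chi-v_d\rho^d/(d+2)=\lambda/\rho^2$. It is therefore equal to $\phi$, which proves the claim.

\paragraph{Conclusion.}
The first part of the claim gives the first bound of the lemma. By the second part, there is $\zeta\in(0,1)$ such that, for $n$ large, $\sum_xg_Uf^2>\eps/2$ implies $\cJ(f,U)\geq\chi+3\zeta$. Since $|g_U|\leq2$, the infimum in \eqref{dev} is then at least $\chi+\zeta\eps/2-o(1)$.\qed

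\end{document}
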